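\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}

\title[X-rays in unknown directions]{On convex bodies with congruent X-rays in unknown directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{X-rays of convex bodies, tomography with unknown view angles}

\begin{document}

\begin{abstract}
Let $K$ be a plane convex body other than an ellipse. Suppose that each of infinitely many X-rays of $K$ is congruent to an X-ray of a convex body $L$, taken in some unspecified direction. We prove that $K$ and $L$ are congruent. We also show that finitely many X-rays of $K$ suffice, provided their directions are dense enough in an arbitrarily short interval. Both results remain true with affine equivalence in place of congruence. They require no smoothness or asymmetry, and they fail for every ellipse.
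\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Hammer's X-ray problem (see \cite{Ha} and \cite[Chapter 1]{Ga}) in the situation where the directions of the X-rays have not been recorded.

\begin{problem}\label{pr1}
Let $K$ and $L$ be convex bodies in $\E^2$. Suppose that, in each of infinitely many directions, the X-ray of $K$ is congruent to the X-ray of $L$ in some unspecified direction. Is $L$ congruent to $K$?
\end{problem}

\begin{problem}\label{pr2}
Given $K$, is there a finite set of directions that is sufficient for this conclusion?
\end{problem}

The X-ray of $K$ in a given direction assigns to each line of that direction the length of its intersection with $K$. We regard it as a function of the signed distance $t$ from the line to the origin. Two X-rays $X$, $Y$ are {\it congruent} if $Y(t)=X(\pm t+b)$, and {\it affinely equivalent} if $Y(t)=cX(\lambda t+b)$ with $c>0$, $\lambda\ne0$. The second notion describes pictures whose magnification and exposure are unknown as well.

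For known directions, Hammer's problem was treated by Giering \cite{Gi} and by Gardner and McMullen \cite{GM}; four suitable X-rays distinguish all plane convex bodies. For unknown directions, the closest results are those of Goncharov \cite{Go}, Basu and Bresler \cite{BB}, and Lamberg and Ylinen \cite{LY}. They concern general densities and give uniqueness under genericity or asymmetry conditions on the moments. They rest on the fact that the $j$-th moment of an X-ray is a trigonometric polynomial of degree at most $j$ in the view angle $\theta$. This fact alone cannot settle the problems above. For example, if $K$ is symmetric about the first axis, then the moments are polynomials in $\cos\theta$, and they remain admissible when $\cos\theta$ is replaced by $c\cos\theta$. We have not seen Problems \ref{pr1} and \ref{pr2} stated for convex bodies; they ask whether convexity can replace the genericity assumptions of these papers. The analogous question for orthogonal projections was studied by Kuz'minykh \cite{Ku}.

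We solve both problems for all plane convex bodies. The answer to Problem \ref{pr1} is given by

\begin{theorem}\label{th1}
Let $K$ and $L$ be convex bodies in $\E^2$, where $K$ is not an ellipse, and let $\Theta$ be an infinite set of directions. If the X-ray of $K$ in every direction from $\Theta$ is affinely equivalent (respectively, congruent) to some X-ray of $L$, then $L$ is affinely equivalent (respectively, congruent) to $K$.
\end{theorem}

Every ellipse is an exception. An X-ray of an ellipse is determined by the area and the corresponding width, so all X-rays of an ellipse occur among those of a longer ellipse of equal area. They are also affinely equivalent to one X-ray of the non-elliptic convex body $\{(t,s):|s-t^2/4|\le\sqrt{1-t^2}\}$. The exception disappears when complete sets of X-rays are compared.

\begin{corollary}\label{cor1}
Two convex bodies in $\E^2$ that have the same set of X-rays up to congruence are congruent. The same holds for affine equivalence.
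\end{corollary}

Nothing of this kind is true for general densities. Let $w\not\equiv0$ be a smooth even function supported in $(-1,1)$, with $\int w=\int t^2w=0$. For $k=2,4$, the function $w(t)\cos k\theta$ is invariant under $(\theta,t)\mapsto(\theta+\pi,-t)$, and its $j$-th moment in $t$ is a form of degree $j$ in $(\cos\theta,\sin\theta)$. By Helgason's range and support theorems \cite[Chapter I]{He}, it is the Radon transform of a smooth function $g_k$ supported in the unit disc $D$. For small $\varepsilon>0$ the positive densities $1_D+\varepsilon g_2$ and $1_D+\varepsilon g_4$ on $D$ have the same set of X-rays, and even the same distribution of X-rays for uniform $\theta$. Only the second has four-fold symmetry. In particular, the uniqueness statement for densities in \cite[Theorem 1]{ZZ} requires an additional hypothesis.

Problem \ref{pr2} is answered by

\begin{theorem}\label{th2}
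Let $K\subset\E^2$ be a convex body that is not an ellipse, and let $J$ be an interval of directions. There exists $\delta=\delta(K,J)>0$ such that both assertions of Theorem \ref{th1} hold for every convex body $L$ and every finite set $\Theta\subset J$ that meets each subinterval of $J$ of length $\delta$.
\end{theorem}

Thus a plane convex body is determined by finitely many X-rays in unknown directions if and only if it is not an ellipse. Our proof gives no estimate for $\delta$.

In higher dimensions we consider only coplanar directions. This is the case of a body that turns about a fixed axis through unknown angles.

\begin{corollary}\label{cor2}
Let $K$ and $L$ be convex bodies in $\E^d=\E^2\times\E^{d-2}$, with slices $K_y,L_y\subset\E^2$, $y\in\E^{d-2}$. Suppose that some two-dimensional slice $K_y$ is not an ellipse. Suppose also that for infinitely many directions $\theta$ there are $\theta'$ and $b$, independent of $y$, such that $X_{K_y}(\theta,t)=X_{L_y}(\theta',t+b)$ for all $t$ and $y$. Then $L$ is obtained from $K$ by a rigid motion of the factor $\E^2$.
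\end{corollary}

The plan of both proofs comes from the work of Myroshnychenko and Ryabogin \cite{MR} on polytopes with congruent projections. There, congruences chosen separately for each direction are sorted into finitely many types, and the Baire theorem makes one type prevail on an open set. The resulting identity is then resolved by comparing the poles of rational functions. Here the types are the branches of an algebraic curve in Theorem \ref{th1}, and the symmetries of $K$ in Theorem \ref{th2}. The identity comes from Dupin's classical formula for the curvature of a curve of flotation \cite{Du}, which shows that this curvature can be read from a single X-ray. The exchange of the ends of parallel chords, used in Section 4, goes back to \cite{Gi} and \cite{GM}.

Section 2 contains the definitions and four lemmata. Theorem \ref{th1} and the corollaries are proved in Section 3, and Theorem \ref{th2} in Section 4.

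\subsection{Notation}
We put $u=u(\theta)=(\cos\theta,\sin\theta)$ and $v=v(\theta)=(-\sin\theta,\cos\theta)$. The line $\{x:x\cdot u(\theta)=t\}$ is denoted by $\ell(\theta,t)$. The angles $\theta$ and $\theta+\pi$ define the same direction. We write $|K|$ for area, $K\triangle L$ for the symmetric difference, and $x\wedge y$ for the determinant of two vectors. The X-ray of $K$ is $X_K(\theta,t)$, the length of $K\cap\ell(\theta,t)$. Subscripts $\theta$, $t$, $a$ denote partial derivatives.

\section{Definitions and Auxiliary Results}

A {\it convex body} is a compact convex set with interior points. Given a convex body $K\subset\E^2$, let $\Omega$ be the open set of pairs $(\theta,t)$ for which $\ell(\theta,t)$ meets the interior of $K$. Let $\Omega_J$ be the part of $\Omega$ with $\theta\in J$. For $(\theta,t)\in\Omega$ the chord $K\cap\ell(\theta,t)$ has ends
$$
x_i(\theta,t)=tu+s_i(\theta,t)v,\qquad i=1,2,\quad s_1<s_2 .
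$$
We set
$$
X=X_K=s_2-s_1,\qquad m=\frac{s_1+s_2}2,\qquad A(\theta,t)=|\{x\in K:x\cdot u\le t\}|.
$$
For $0<a<1$ we define $q(\theta,a)$ by $A(\theta,q(\theta,a))=a|K|$. The {\it moments}
$$
M_j^K(\theta)=\frac1{|K|}\int_K(x\cdot u)^j\,dx=\int_0^1q(\theta,a)^j\,da
$$
are trigonometric polynomials of degree at most $j$. Their values in infinitely many directions determine all moments of the uniform distribution on $K$, and hence $K$.

We call $K$ {\it isotropic} if $M_1^K\equiv0$ and $M_2^K\equiv1$. Every convex body has an isotropic affine image, and the isotropic bodies form a compact family in the Hausdorff metric. We shall use the following observation several times.

\smallskip
\noindent$(*)$ {\it If $K$ is isotropic and the functions $q(\theta,\cdot)$ are proportional for all $\theta$ in an interval, then $K$ is a disc.}
\smallskip

Indeed, these functions are increasing and have norm one in $L^2(0,1)$, so they coincide. All moments are therefore constant, and $K$ is invariant under rotations.

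We say that $(\theta,\theta')$ is a {\it matching pair} for $K$ and $L$ if
$$
X_K(\theta,\cdot)/|K|=X_L(\theta',\cdot)/|L|.
$$
Equivalently, $M^K_j(\theta)=M^L_j(\theta')$ for all $j$. The normalized X-rays of an isotropic body have mean $0$ and variance $1$. Hence affinely equivalent X-rays of two isotropic bodies give a matching pair, after $\theta'$ is replaced by $\theta'+\pi$ if necessary.

Formula \eqref{dupin} below is Dupin's formula. We prove it without assuming any smoothness of $\partial K$.

\begin{lemma}\label{dup}
The functions $s_1,s_2$ are locally Lipschitz on $\Omega$. The functions $A$ and $q$ are of class $C^1$, with locally Lipschitz derivatives
$$
A_t=X,\qquad A_\theta=-Xm,\qquad q_\theta=m,\qquad q_a=|K|/X,
$$
where $t=q(\theta,a)$ in the last two formulas. Almost everywhere,
\begin{equation}\label{dupin}
q_{\theta\theta}+q=-\tfrac14XX_t=|K|^2H,\qquad\text{where}\quad H=\frac{q_{aa}}{4q_a^4}.
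\end{equation}
\end{lemma}

\begin{proof}
The lines from a compact subset of $\Omega$ cross $\partial K$ at angles bounded away from zero. This gives the first statement.

The integrals of $1$, $s$, $s^2$ over $[s_1,s_2]$ are $X$, $Xm$ and $Xm^2+X^3/12$. Let $g$ be a test function on the line. We differentiate $\int_Kg(x\cdot u)\,dx$ and $\int_Kg(x\cdot u)(x\cdot v)\,dx$ in $\theta$, using $u'=v$ and $v'=-u$. In the sense of distributions we obtain
$$
X_\theta+(Xm)_t=0,\qquad (Xm)_\theta+\Big(Xm^2+\frac{X^3}{12}\Big)_t+tX=0 .
$$
The first equation gives $A_\theta=-Xm$. The formulas for $q_\theta$ and $q_a$ follow from the implicit function theorem, and $(\theta,a)\mapsto(\theta,q)$ is a $C^1$ diffeomorphism onto $\Omega$.

Both equations hold almost everywhere in $\Omega$. Subtracting $m$ times the first from the second, we get $m_\theta+mm_t=-t-XX_t/4$. The left-hand side is $q_{\theta\theta}$. Finally, $X=|K|/q_a$ yields $XX_t=-|K|^2q_{aa}/q_a^4$.
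\end{proof}

The next lemma is the place where ellipses are singled out.

\begin{lemma}\label{poles}
Let $K$ be isotropic. Suppose that $H=\alpha(\theta)q+\beta(\theta)q_\theta$ almost everywhere on $I\times(0,1)$, where $\alpha$ and $\beta$ are continuous on an interval $I$. Then $K$ is a disc.
\end{lemma}

\begin{proof}
By \eqref{dupin}, for almost every $a$ the function $q(\cdot,a)$ solves the linear equation $w''+w=|K|^2(\alpha w+\beta w')$, which does not depend on $a$. Let $w_1,w_2$ be a fundamental system of solutions. By continuity,
$$
q(\theta,a)=b_1(a)w_1(\theta)+b_2(a)w_2(\theta)\qquad\text{on } I\times(0,1).
$$
The functions $b_1,b_2$ are linear combinations of $q(\theta_1,\cdot)$ and $q(\theta_2,\cdot)$ for suitable $\theta_1,\theta_2\in I$. So they have mean zero and locally Lipschitz derivatives. The vector $(b_1',b_2')$ never vanishes, since $q_a>0$. Thus its argument $\omega(a)$ is locally Lipschitz.

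Shrink $I$ so that $w_1\ne0$. Then $z=w_2/w_1$ is a coordinate on $I$. For almost every $a$ the hypothesis reads
$$
\frac{b_1''(a)+zb_2''(a)}{(b_1'(a)+zb_2'(a))^4}=4w_1^3\big[(\alpha w_1+\beta w_1')\,b_1(a)+(\alpha w_2+\beta w_2')\,b_2(a)\big].
$$
As $a$ varies, the right-hand sides stay in a fixed space of functions of dimension at most two. The rational functions of $z$ on the left therefore have only finitely many poles altogether. But the left-hand side has a pole at $z=-b_1'(a)/b_2'(a)$, unless $b_2'(a)=0$ or $b_1''(a)=b_2''(a)=0$.

Consequently, for almost every $a$, either $\omega'(a)=0$ or $\omega(a)$ belongs to a fixed set that is finite modulo $\pi$. The derivative of a Lipschitz function vanishes almost everywhere on each level set. Hence $\omega$ is constant. A non-trivial linear combination of $b_1$ and $b_2$ is then constant, and it is zero because its mean is zero. Now $(*)$ applies.
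\end{proof}

The remaining two lemmata are needed only for Theorem \ref{th2}. For an open interval $J$, we denote by $\Gamma_J$ the set of ends of the chords from $\Omega_J$. A point of $\partial K$ lies outside $\Gamma_J$ only if it is a corner whose outer normals include all $u(\theta)$, $\theta\in J$, or all $-u(\theta)$, $\theta\in J$. There are at most two such points.

\begin{lemma}\label{measure}
Let $K$ be isotropic, and let $\mu\ne0$ be a locally finite positive measure on $\Gamma_J$. Suppose that for every $\theta\in J$ the map $\iota_\theta$ that exchanges $x_1(\theta,t)$ and $x_2(\theta,t)$ preserves $\mu$. Then $K$ is a disc.
\end{lemma}

\begin{proof}
We first check that $\mu$ has a locally bounded density. Given $x\in\Gamma_J$, choose a closed arc $N$ around $x$ and an interval $J_0\subset J$ so small that all arcs $\iota_\theta N$, $\theta\in J_0$, are defined and lie in a compact set $C\subset\Gamma_J\setminus N$. Let $N'\subset N$ be an arc of length $l$. A point of $C$ belongs to $\iota_\theta N'$ for a set of $\theta$ of measure $O(l)$, uniformly on $C$. Integrating $\mu(N')=\mu(\iota_\theta N')$ over $J_0$, we obtain $\mu(N')=O(l)$.

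Fix a base point in the simply connected set $\Omega_J$. Let $S_i(\theta,t)$ be the signed $\mu$-measure, counted counterclockwise, of the arc travelled by $x_i$ along a path from the base point to $(\theta,t)$. The functions $S_1$, $S_2$ are locally Lipschitz. By the hypothesis, $S_1+S_2=\Phi(\theta)$ does not depend on $t$. Put $\rho=\partial_tS_1=-\partial_tS_2$.

The function $S_i$ is constant when the chord turns about its end $x_i$, and along this motion $dt/d\theta=s_i$. Hence $\partial_\theta S_i=-s_i\partial_tS_i$ almost everywhere. Adding and subtracting these equations, we find
$$
\Phi'=X\rho,\qquad(\partial_\theta+m\partial_t)(S_1-S_2)=0 .
$$
Since $q_\theta=m$, the second equation says that $S_1-S_2=B(a)$ is a function of $a$ alone. Then $2\rho=B'(a)X/|K|$, and
$$
X^2B'(a)=2|K|\,\Phi'(\theta)\qquad\text{almost everywhere}.
$$
As $\mu\neq0$, the function $\Phi'=X\rho$ is non-zero on a set of positive measure. So $B'\ne0$ almost everywhere, and the continuous function $q_a=|K|/X$ is the product of a function of $\theta$ and a function of $a$. The functions $q(\theta,\cdot)$, $\theta\in J$, have mean zero, so they are proportional. We conclude by $(*)$.
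\end{proof}

\begin{lemma}\label{mixed}
Let $K$ be isotropic and not a disc, let $\psi\in C^2(J)$, and let $\kappa\in\mathbb R$. Regard $Z=\kappa A-\psi Xm$ as a function $Z(x_1,x_2)$ of the ends of a chord from $\Omega_J$. Suppose that
\begin{equation}\label{four}
Z(x_1,x_2)-Z(y_1,x_2)-Z(x_1,y_2)+Z(y_1,y_2)=0
\end{equation}
whenever $y_i\in\partial K$ is close enough to $x_i$, $i=1,2$, and the four points avoid a fixed countable set. Then $\kappa=0$ and $\psi$ is constant.
\end{lemma}

\begin{proof}
By Green's formula, $A$ is locally the sum of $\frac12x_1\wedge x_2$ and of two terms, each depending on one end only. Also, $Xm=Y:=\frac12(|x_2|^2-|x_1|^2)$. Thus \eqref{four} holds for
$$
\tilde Z=\frac\kappa2\,x_1\wedge x_2-\psi(\theta)Y,\qquad \theta=\arg(x_2-x_1)-\frac\pi2,
$$
which is a $C^2$ function of two points of the plane.

Suppose that $x_1$, $x_2$ are smooth points of $\partial K$ outside the countable set. For each $\theta$ this excludes only countably many $t$. Let $D_i$ denote differentiation in $x_i$ along the tangent vector $\tau_i=u+s_i'v$, where $s_i'=\partial_ts_i$. Letting $y_i\to x_i$, we obtain $D_1D_2\tilde Z=0$.

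Identify $u$, $v$ with the complex numbers $1$, $i$. Then $x_2-x_1=iX$, and
$$
D_1\theta=\frac1X,\qquad D_2\theta=-\frac1X,\qquad D_1D_2\theta=\operatorname{Im}\frac{\tau_1\tau_2}{(x_2-x_1)^2}=-\frac{2m_t}{X^2}.
$$
Moreover,
$$
D_1Y=-t-s_1s_1',\quad D_2Y=t+s_2s_2',\quad D_1D_2Y=0,\quad D_1D_2(x_1\wedge x_2)=X_t .
$$
Since $s_1s_1'+s_2s_2'=2mm_t+\frac12XX_t$, it follows that
$$
X\,D_1D_2(\psi Y)=-\psi''m+\psi'\big(2t+\tfrac12XX_t\big).
$$
Therefore, almost everywhere in $\Omega_J$,
$$
\tfrac12(\psi'-\kappa)XX_t=\psi''m-2\psi't .
$$
If $\psi'\ne\kappa$ at some point, then by \eqref{dupin} Lemma \ref{poles} applies on an interval around it, and $K$ is a disc. Hence $\psi'\equiv\kappa$. The identity now reads $\kappa t=0$, so $\kappa=0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We begin with affine equivalence. Affine maps preserve the affine classes of X-rays, so we may take $K$ and $L$ isotropic. The assertion is then contained in the following statement.

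\begin{lemma}\label{match}
Let $K$ and $L$ be isotropic, where $K$ is not a disc. There is a finite set $E$ of directions such that, for every matching pair $(\theta,\theta')$ with $\theta\notin E$, some $R\in O(2)$ satisfies $RK=L$ and $Ru(\theta)=u(\theta')$.
\end{lemma}

\subsection{Main idea}
The proof has two steps.

{\it Step 1}. Apart from finitely many directions, the matching pairs form finitely many analytic curves $\theta'=\varphi(\theta)$.

{\it Step 2}. Along such a curve we compare Dupin's formulas for $K$ and $L$. By Lemma \ref{poles}, they are compatible only if $\varphi$ is an isometry of the circle.

\subsection{Proof}
{\it Step 1}. Since $K$ is not a disc, some moment $F=M_j^K$ is not constant. Put $\tilde F=M_j^L$. The functions $F$ and $\tilde F$ have finitely many critical values, and $F$ takes these values on a finite set $E$.

Let $I$ be one of the intervals complementary to $E$. The interval $F(I)$ consists of regular values of $\tilde F$. So the solutions of $\tilde F(\theta')=F(\theta)$, $\theta\in I$, form finitely many analytic graphs $\theta'=\varphi(\theta)$, with $\varphi'\ne0$. All matching pairs with $\theta\in I$ lie on these graphs.

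Suppose that on one of the graphs some function $M_i^K(\theta)-M_i^L(\varphi(\theta))$ does not vanish identically. Its zero set is discrete in $I$ by analyticity. It is also a semialgebraic subset of the unit circle, and hence finite. We add this set to $E$ and discard the graph. The remaining graphs consist entirely of matching pairs.

{\it Step 2}. Fix one of the remaining graphs, and mark the functions of $L$ by a tilde. We have $q(\theta,a)=\tilde q(\varphi(\theta),a)$ on $I\times(0,1)$. Hence, almost everywhere,
$$
H(\theta,a)=\tilde H(\varphi(\theta),a),\qquad q_\theta=\varphi'\tilde q_\theta,\qquad q_{\theta\theta}=\varphi'^2\tilde q_{\theta\theta}+\varphi''\tilde q_\theta .
$$
Substituting \eqref{dupin} for both bodies in the last equality, we obtain
\begin{equation}\label{ident}
\big(|K|^2-\varphi'^2|L|^2\big)H=(1-\varphi'^2)\,q+\frac{\varphi''}{\varphi'}\,q_\theta .
\end{equation}
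If the coefficient of $H$ were non-zero at some point, Lemma \ref{poles} would show that $K$ is a disc. So $\varphi'^2=|K|^2/|L|^2$ on $I$. Then $\varphi''=0$, and \eqref{ident} gives $\varphi'^2=1$.

Thus there is $R\in O(2)$ with $u(\varphi(\theta))=Ru(\theta)$ on $I$. The moments of $RK$ and $L$ agree on an interval, so $RK=L$. This proves Lemma \ref{match} and the affine part of Theorem \ref{th1}.

\subsection{Proof of Theorem \ref{th1} for congruent X-rays}
Translate both centroids to the origin. Congruent X-rays then satisfy $X_K(\theta,\cdot)=X_L(\theta',\cdot)$, after $\theta'$ is replaced by $\theta'+\pi$ if necessary. We already know that $L$ is an affine image of $K$, so it remains to apply the next lemma.

\begin{lemma}\label{cong}
Let $K$ be a convex body with centroid at the origin that is not an ellipse. There are a finite set $E$ of directions and a number $N$, depending only on $K$, with the following property. If $L$ is a linear image of $K$, then there are $N$ linear maps $T$ with $TK=L$ such that every equality $X_K(\theta,\cdot)=X_L(\theta',\cdot)$, $\theta\notin E$, implies $T^{\top}u(\theta')=u(\theta)$ for one of them. A map $T$ that serves three different directions $\theta$ is orthogonal.
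\end{lemma}

\begin{proof}
Write $K=BK_0$ and $L=CK_0$, where $B,C$ are linear and $K_0$ is isotropic. The group $G$ of orthogonal symmetries of $K_0$ is finite, since $K_0$ is not a disc.

If the two X-rays are equal, then $x\cdot B^{\top}u(\theta)$ and $x\cdot C^{\top}u(\theta')$ have the same distribution for $x$ uniform in $K_0$. So the vectors $B^{\top}u(\theta)$ and $C^{\top}u(\theta')$ have equal length, and their arguments form a matching pair for $K_0$ and $K_0$. By Lemma \ref{match}, outside a finite set of directions depending only on $K$, we have $C^{\top}u(\theta')=gB^{\top}u(\theta)$ with $g\in G$. We take $T=CgB^{-1}$ and $N=\#G$.

If $T$ serves three directions, then $(T^{\top})^{-1}$ preserves the lengths of three pairwise non-parallel vectors. Hence it is orthogonal.
\end{proof}

\subsection{Proof of the corollaries}
If one of the bodies in Corollary \ref{cor1} is not an ellipse, we apply Theorem \ref{th1}. Two ellipses are always affinely equivalent. If they have the same X-rays up to congruence, then they have the same least and greatest widths, and so they are congruent.

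In Corollary \ref{cor2}, translate $K$ and $L$ along $\E^2$ so that their centroids lie in $\{0\}\times\E^{d-2}$. Then $b=0$ for each of the given pairs $(\theta,\theta')$. Apply Theorem \ref{th1} and Lemma \ref{cong} to a non-elliptic slice $K_y$ and to $L_y$, each moved to its centroid. We obtain one $T\in O(2)$ such that $u(\theta')=Tu(\theta)$ for infinitely many of the pairs. For every $y$, the sets $TK_y$ and $L_y$ now have equal X-rays in infinitely many directions. So they coincide whenever they are two-dimensional, and $L=(T\oplus\mathrm{id})K$.

\section{Proof of Theorem \ref{th2}}

Again we begin with affine equivalence, and we take all bodies isotropic. Suppose the theorem is false. Then there are finite sets $\Theta_n\subset J$ that become dense in $J$ and isotropic bodies $L_n$, none of them congruent to $K$, such that every $\theta\in\Theta_n$ belongs to a matching pair $(\theta,\varphi_n(\theta))$ for $K$ and $L_n$. We pass to subsequences without changing the notation.

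\subsection{Main idea}
We reach a contradiction in four steps.

{\it Step 1}. After suitable orthogonal maps, $L_n\to K$. By the Baire theorem, $\varphi_n$ is close to one fixed symmetry of $K$ on sets that become dense in a smaller interval.

{\it Step 2}. We introduce a number $\Delta_n$ that controls both the errors in the angles and the area of $K\triangle L_n$ away from at most two corners.

{\it Step 3}. We exclude the case $\Delta_n=0$.

{\it Step 4}. We divide by $\Delta_n$ and pass to the limit. The limit contradicts either Lemma \ref{mixed} or Lemma \ref{measure}.

\subsection{Proof}
{\it Step 1}. By compactness, $L_n$ converges to an isotropic body $L$. Moments depend continuously on the body and the angle, so every $\theta\in J$ belongs to a matching pair for $K$ and $L$. By Lemma \ref{match}, $L$ is an orthogonal image of $K$. Applying one orthogonal map to all $L_n$, we may assume that $L_n\to K$.

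Let $G$ be the finite group of orthogonal symmetries of $K$, acting on angles. Let $E$ be the exceptional set of Lemma \ref{match} for $K$ and $K$. Fix a non-constant moment $F=M_j^K$. Replace $J$ by a compact subinterval that avoids $E$ and the zeros of $F'$. Every limit of pairs $(\theta_n,\varphi_n(\theta_n))$, $\theta_n\in\Theta_n\cap J$, is a matching pair for $K$ and $K$. Hence the distance from $\varphi_n(\theta)$ to the orbit $G\theta$ tends to zero uniformly on $\Theta_n\cap J$.

For $g\in G$, let $\Theta_{n,g}$ be the set of $\theta\in\Theta_n\cap J$ for which $g\theta$ is a point of the orbit nearest to $\varphi_n(\theta)$. Along a subsequence, each $\Theta_{n,g}$ is either always empty or converges in the Hausdorff metric. The limits are finitely many closed sets that cover $J$. By the Baire theorem, the limit corresponding to some $g$ contains an interval.

We replace $L_n$ by $g^{-1}L_n$, and from now on we index the pairs by the angle that belongs to $L_n$. This gives a new open interval $J$, on whose closure $F'\ne0$, and new sets $\Theta_n$ that become dense in $J$, such that
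\begin{equation}\label{near}
X_{L_n}(\theta,t)=(1+\kappa_n)\,X_K(\theta+\varepsilon_n(\theta),t),\qquad\theta\in\Theta_n .
\end{equation}
Here $\kappa_n=|L_n|/|K|-1\to0$ and $\max_{\Theta_n}|\varepsilon_n|\to0$.

Put $F_n=M_j^{L_n}$ and fix $\theta_0\in J$. Since $F_n\to F$ and $F'(\theta_0)\ne0$, we can rotate $L_n$ through an angle tending to zero so that
\begin{equation}\label{norm}
F_n(\theta_0)=F(\theta_0).
\end{equation}
The properties just listed are preserved. By \eqref{near}, $F_n(\theta)=F(\theta+\varepsilon_n(\theta))$ on $\Theta_n$. The mean value theorem gives
\begin{equation}\label{eps}
\varepsilon_n(\theta)=\frac{F_n(\theta)-F(\theta)}{F'(\theta)+o(1)}
\end{equation}
uniformly on $\Theta_n$. In particular, $\varepsilon_n=O(\eta_n)$, where
$$
\eta_n=\max|F_n-F|+|\kappa_n| .
$$

{\it Step 2}. Let $\mu_n$ be Lebesgue measure restricted to $K\triangle L_n$. Let $\Sigma=\partial K\setminus\Gamma_J$, a set of at most two corners. Choose an open disc $U_0$ centered at a point of $\Gamma_J$, whose closure misses $\Sigma$, and put
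$$
\Delta_n=\mu_n(U_0)+\eta_n .
$$
We claim that for every compact set $C\subset\E^2\setminus\Sigma$ there is a constant $c$ such that
\begin{equation}\label{local}
\mu_n(C)\le c\Delta_n\qquad\text{for all large }n.
\end{equation}

Fix $\theta\in J$, a compact interval $T$ with $\{\theta\}\times T\subset\Omega$, and angles $\theta_n\in\Theta_n$ tending to $\theta$. For large $n$ and $t\in T$, the line $\ell(\theta_n,t)$ meets $K\triangle L_n$ in two segments, possibly empty. They lie uniformly close to $x_1(\theta,t)$ and $x_2(\theta,t)$. Denote their lengths by $d_1^n(t)$ and $d_2^n(t)$. By \eqref{near} and the Lipschitz property of $X_K$,
\begin{equation}\label{ends}
|d_1^n(t)-d_2^n(t)|\le|X_{L_n}(\theta_n,t)-X_K(\theta_n,t)|=O(\eta_n)
\end{equation}
uniformly on $T$.

Call a point of $\Gamma_J$ {\it good} if it has a neighborhood $U$ in the plane with $\mu_n(U)=O(\Delta_n)$. The center of $U_0$ is good. Integrating \eqref{ends} over a short interval $T$, we see that if one end of a chord from $\Omega_J$ is good, then so is the other.

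Consider the equivalence relation on $\Gamma_J$ generated by being the two ends of such a chord. Its classes are open. Indeed, if $xy$ is a chord from $\Omega_J$, then so is $x'y$ for every $x'\in\partial K$ near $x$. The set $x_1(\Omega_J)$ is connected and meets every class, so there is only one class. Thus all points of $\Gamma_J$ are good. Since $K\triangle L_n$ lies in a shrinking neighborhood of $\partial K$, the claim \eqref{local} follows by compactness.

{\it Step 3}. Suppose that $\Delta_n=0$ along a subsequence. Then $\eta_n=0$, so $K$ and $L_n$ have equal X-rays in the directions of $\Theta_n$. By \eqref{local}, for large $n$ the support of $\mu_n$ lies in arbitrarily small discs around the points of $\Sigma$. Since $L_n\ne K$, it meets one of these discs, say the disc $U$ around $p\in\Sigma$. Replacing $J$ by $J+\pi$ if necessary, we assume that $u(\theta)$, $\theta\in J$, are outer normals at $p$.

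Fix a compact subinterval $J_1\subset J$. For $\theta\in J_1$, the point $p$ is the only maximum point of $x\cdot u(\theta)$ on $K$. Hence, if the discs are small enough, every line $\ell(\theta,t)$, $\theta\in J_1$, that meets $U$ misses the other disc and cuts off at most a short arc of $\partial K$ around $p$. Put $W=\partial K\cap U\cap\operatorname{supp}\mu_n$.

Let $\theta\in\Theta_n\cap J_1$. Let $\tau$ be the infimum of those $t$ for which $\ell(\theta,t)$ meets $U$ and cuts different chords from $K$ and $L_n$. Such $t$ form a set of positive measure, so $(\theta,\tau)\in\Omega$. The two chords on one line have equal length. If they differ, then both ends of the chord of $K$ belong to $W$. Passing to the limit, we see that both ends of $K\cap\ell(\theta,\tau)$ belong to $W$. On the other hand, $W$ is contained in the short arc cut off by $\ell(\theta,\tau)$.

So this arc is the smallest short arc containing $W$, and it does not depend on $\theta$. This is impossible, because for large $n$ the set $\Theta_n\cap J_1$ contains two different directions.

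{\it Step 4}. We may now assume that $\Delta_n>0$. By \eqref{local}, along a subsequence $\mu_n/\Delta_n$ converges vaguely on $\E^2\setminus\Sigma$ to a locally finite measure $\mu$ carried by $\Gamma_J$. The functions $F_n-F$ lie in a space of finite dimension, so we may also assume that
$$
\frac{F_n-F}{\Delta_n}\to r,\qquad\frac{\kappa_n}{\Delta_n}\to\kappa,
$$
where $r$ is a trigonometric polynomial. Put $\psi=r/F'$ on $J$. By \eqref{norm}, $\psi(\theta_0)=0$.

We show that $r=0$ and $\kappa=0$. Let $(\theta,t)\in\Omega_J$, let $\theta_n\in\Theta_n$ tend to $\theta$, and let $P_n$ be the half-plane $\{x:x\cdot u(\theta_n)\le t\}$. By \eqref{near},
$$
|L_n\cap P_n|-|K\cap P_n|=(1+\kappa_n)A(\theta_n+\varepsilon_n(\theta_n),t)-A(\theta_n,t).
$$
Hence \eqref{eps} and Lemma \ref{dup} give
\begin{equation}\label{caps}
\frac{|L_n\cap P_n|-|K\cap P_n|}{\Delta_n}\longrightarrow\kappa A-\psi Xm=Z .
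\end{equation}

Take four chords $x_1x_2$, $y_1x_2$, $x_1y_2$, $y_1y_2$ as in \eqref{four}, whose ends are not atoms of $\mu$. Let $g_n$ be the sum of the indicator functions of the four corresponding half-planes $P_n$, taken with the signs in \eqref{four}. Each of the four limiting half-planes cuts from $\partial K$ the arc between the ends of its chord. These arcs cancel, except at the four ends. Therefore, given any small discs around the ends, for large $n$ the function $g_n$ vanishes on the part of $K\triangle L_n$ outside them. Since $|g_n|\le2$ and the ends are not atoms,
$$
\frac1{\Delta_n}\int g_n\,(1_{L_n}-1_K)\,dx\longrightarrow0 .
$$
By \eqref{caps}, this is exactly \eqref{four}. The atoms of $\mu$ form a countable set, so Lemma \ref{mixed} applies. It gives $\kappa=0$ and $\psi\equiv\psi(\theta_0)=0$. Thus $r=0$.

It follows that $\eta_n/\Delta_n\to0$. Hence $\mu_n(U_0)/\Delta_n\to1$, and $\mu\ne0$. Now multiply $d_1^n-d_2^n$ by $h(t)/\Delta_n$, where $h$ is a continuous function supported inside $T$, and integrate. By \eqref{ends}, in the limit we obtain
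$$
\int_{x_1(\theta,T)}h(x\cdot u)\,d\mu=\int_{x_2(\theta,T)}h(x\cdot u)\,d\mu .
$$
So $\iota_\theta$ preserves $\mu$ for every $\theta\in J$. By Lemma \ref{measure}, $K$ is a disc. This contradiction proves the affine part of Theorem \ref{th2}.

\subsection{Proof of Theorem \ref{th2} for congruent X-rays}
Let $E$ and $N$ be as in Lemma \ref{cong}. Decrease $\delta$ so that $\Theta$ must contain more than $2N$ directions outside $E$. By the affine part, $L$ is an affine image of $K$. One of the $N$ maps in Lemma \ref{cong} serves three directions of $\Theta$, and so it is orthogonal. Hence $L$ is congruent to $K$.

\begin{thebibliography}{MR}

\bibitem[BB]{BB} S. Basu and Y. Bresler, {\it Uniqueness of tomography with unknown view angles}, IEEE Trans. Image Process. {\bf 9} (2000), 1094--1106.

\bibitem[Du]{Du} C. Dupin, {\it Applications de g\'eom\'etrie et de m\'echanique}, Bachelier, Paris, 1822.

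\bibitem[Ga]{Ga} R. J. Gardner, {\it Geometric tomography}, second edition, Cambridge University Press, 2006.

\bibitem[GM]{GM} R. J. Gardner and P. McMullen, {\it On Hammer's X-ray problem}, J. London Math. Soc. (2) {\bf 21} (1980), 171--175.

\bibitem[Gi]{Gi} O. Giering, {\it Bestimmung von Eibereichen und Eik\"orpern durch Steiner-Symmetrisierungen}, Sitzungsber. Bayer. Akad. Wiss. Math.-Natur. Kl. (1962), 225--253.

\bibitem[Go]{Go} A. B. Goncharov, {\it Methods of integral geometry and recovering a function with compact support from its projections in unknown directions}, Acta Appl. Math. {\bf 11} (1988), 213--222.

\bibitem[Ha]{Ha} P. C. Hammer, {\it Problem 2}, Proc. Sympos. Pure Math. VII: Convexity, Amer. Math. Soc., 1963, 498--499.

\bibitem[He]{He} S. Helgason, {\it The Radon transform}, second edition, Birkh\"auser, 1999.

\bibitem[Ku]{Ku} A. V. Kuz'minykh, {\it Reconstructibility of a convex body from the set of its projections}, Siberian Math. J. {\bf 25} (1984), 284--288.

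\bibitem[LY]{LY} L. Lamberg and L. Ylinen, {\it Two-dimensional tomography with unknown view angles}, Inverse Probl. Imaging {\bf 1} (2007), 623--642.

\bibitem[MR]{MR} S. Myroshnychenko and D. Ryabogin, {\it On polytopes with congruent projections or sections}, Adv. Math. {\bf 325} (2018), 482--504; arXiv:1611.09273.

\bibitem[ZZ]{ZZ} M. Zehni and Z. Zhao, {\it An adversarial learning based approach for unknown view tomographic reconstruction}, arXiv:2108.09873.

\end{thebibliography}

\end{document}
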